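\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\U}{\mathrm U}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
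\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{Below the Heisenberg scale: sharp mixing orders for the\\ phase-randomized quantum baker walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The phase-randomized quantum baker walk on $\U(N)$ alternates the
Balazs--Voros propagator with independent uniform diagonal phases. Sepehri
placed its normalized Wasserstein mixing time between orders $N/\log N$ and
$N$, and showed that its law is singular before time $N$. We prove that both
lower bounds have the correct order. The normalized Wasserstein distance from
Haar measure at time $t$ is at most $CN^{-ct/N}$, and for $t\le N/4$ a lower
bound of the same form holds. The mixing time is therefore $\Theta(N/\log N)$
at fixed normalized accuracy and $\Theta(N)$ at fixed Frobenius accuracy. We
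also prove that the total variation mixing time is $\Theta(N)$. Thus the walk
reaches equilibrium in normalized distance while its law is still carried by
a set whose dimension is a vanishing fraction of that of the group. The main
tool is a commutator inequality for Fisher informations, which extracts a fixed
amount of entropy from the phases at each of order $\log N$ scales.
\end{abstract}

\section{Introduction}

The quantum baker map of Balazs and Voros \cite{BV} is among the simplest
quantizations of a chaotic system. Schack and Caves \cite{SC} probed it by
inserting a new diagonal perturbation after every iteration. Sepehri
\cite{S} introduced a strong-noise version of their model and asked how long
the accumulated propagator takes to resemble a Haar unitary.

Let $N=2^k$, let $F_N$ be the unitary discrete Fourier transform, and put
$B_N=F_N^*(F_{N/2}\oplus F_{N/2})$. From a deterministic $X_0\in\U(N)$, the
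walk evolves by
\[
 X_{t+1}=D_{\xi_{t+1}}B_NX_t,\qquad
 D_\xi=\diag(e^{\ii\xi_0},\ldots,e^{\ii\xi_{N-1}}),
\]
with independent phases uniform on $\mathbb T=\mathbb R/2\pi\mathbb Z$. We
write $K_N$ for its kernel, $\nu_t$ for the law of $X_t$, and $H_N$ for Haar
probability. The Hilbert--Schmidt norm is denoted by $|\cdot|$, and $W_p$ is
the Wasserstein distance of order $p$ for the normalized metric
$\rho_N(U,V)=N^{-1/2}|U-V|$. Distances from $H_N$ do not depend on $X_0$.

For one- and two-copy averages, \cite{S} shows that the mixing time has the
Ehrenfest order $\log N$. For the full law, its Theorems 1.1 and 1.2 give
\begin{equation}\label{eq:old}
 W_2(\nu_t,H_N)\le\pi\,2^{-\frac12\lfloor t/(4N+1)\rfloor},\qquad
 W_1(\nu_t,H_N)\to\sqrt2\quad\text{if }t=o(N/\log N),
\end{equation}
and $\|\nu_t-H_N\|_{\TV}=1$ for $t<N$. This leaves a factor $\log N$ between
the Wasserstein bounds, and gives no upper bound in total variation. The same
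logarithmic gap appears for a systematic-scan rotation sampler in \cite{S2}.

The closest related problem is Kac's walk on $\mathrm{SO}(n)$. Oliveira
\cite{O} proved an $O(n^2\log n)$ Frobenius Wasserstein bound by path
coupling, and Pillai and Smith \cite{PS} reached that order in total
variation. A recent preprint of Jiang \cite{J} reduces both to $O(n^2)$. These
arguments cancel a small displacement by adjusting the random angles, and they
operate once the number of angles is at least comparable to the dimension of
the group. For the baker walk that happens at $t\asymp N$. At
$t\asymp N/\log N$ the phases span only a fraction $O(1/\log N)$ of the tangent
space, so a different mechanism is needed. We know of no earlier mixing bound
below the dimensional scale for these walks.

\subsection{Main results}

Throughout, $c,C>0$ are absolute constants whose values may change, and $N$ is
dyadic and larger than an absolute constant.

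\begin{theorem}[Full-law Wasserstein mixing]\label{thm:W}
For every $t\ge0$,
\begin{equation}\label{eq:upper}
 W_2(\nu_t,H_N)\le C\,N^{-ct/N}.
\end{equation}
For $0\le t\le N/4$,
\begin{equation}\label{eq:lower}
 W_1(\nu_t,H_N)\ge2^{-8}N^{-4t/N}.
\end{equation}
\end{theorem}

The new content is \eqref{eq:upper}, which multiplies the exponential rate in
\eqref{eq:old} by $\log N$. The bound \eqref{eq:lower} is a quantitative form
of the covering argument of \cite{O,S}.

\begin{theorem}[Total variation mixing]\label{thm:TV}
For every $t\ge0$,
\[
 \|\nu_t-H_N\|_{\TV}\le N^{-\frac12\lfloor t/(CN)\rfloor}.
\]
\end{theorem}

Let $t_W(\varepsilon)$ be the first time at which
$W_2(\nu_t,H_N)\le\varepsilon$. The two theorems and the lower bounds of
\cite{S} recalled above immediately give the following.

\begin{corollary}\label{cor}
For every fixed $\varepsilon\in(0,\sqrt2)$,
$t_W(\varepsilon)=\Theta_\varepsilon(N/\log N)$. Uniformly for
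$1/N\le\varepsilon\le c$,
\[
 t_W(\varepsilon)\asymp\frac{N\log(1/\varepsilon)}{\log N}.
\]
In particular, there is no cutoff in normalized Wasserstein distance. For every
fixed $\varepsilon\in(0,1)$, the total variation mixing time lies in $[N,CN]$
for all large $N$.
\end{corollary}

Fixed accuracy in the unnormalized Frobenius metric corresponds to
$\varepsilon\asymp N^{-1/2}$. The full-law part of the hierarchy becomes
\[
\begin{array}{c|c|c}
\text{distance}&\text{bounds in \cite{S}}&\text{mixing time}\\ \hline
\text{normalized Wasserstein}&\Omega(N/\log N),\ O(N)&\Theta(N/\log N)\\
\text{Frobenius Wasserstein}&\Omega(N),\ O(N\log N)&\Theta(N)\\
\text{total variation}&\ge N&\Theta(N).
\end{array}
\]
We do not determine the leading constants; see Section~\ref{sec:discussion}.

\subsection{Proof mechanisms and organization}

We smooth the law by the heat flow and follow its relative entropy, which
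starts at order $N^2$. To prove \eqref{eq:upper}, we need each phase to remove
order $\log N$ of this entropy while the walk is far from equilibrium. We
reveal the phases of a short block up to a Gaussian error of variance $s$.
De Bruijn's identity expresses the entropy gain as an integral over $s$ of a
Fisher information in the phase variables. The goal is to bound that
information below by a multiple of $1/s$ for $N^{-1}\le s\le N^{-1/2}$.

The bound comes from two families of vector fields. One moves the noisy
phases. The other moves the phases of an earlier block and carries the endpoint
along with them. Its Fisher information is proportional to $s$. The commutators
of the two families point in essentially all directions of the group, so an
uncertainty inequality bounds the product of the two informations from below.
Recovering derivatives from commutators is the idea behind H\"ormander's
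theorem \cite{H} and hypocoercivity \cite{V}. Here it is applied at every scale
$s$, with the correct dependence on $N$.

Section~\ref{sec:frames} studies the derivatives of a block of steps.
Section~\ref{sec:upper} proves \eqref{eq:upper}. Section~\ref{sec:TV} uses that
bound to show that the endpoint map is nondegenerate after $O(N)$ steps, and
deduces Theorem~\ref{thm:TV}. Section~\ref{sec:lower} proves \eqref{eq:lower}.

\section{Tangent frames}\label{sec:frames}

Give $\g=\mathfrak u(N)$ the inner product
$\langle A,A'\rangle=\operatorname{Re}\Tr A^*A'$. Let $\g_0=\mathfrak{su}(N)$
and $d=N^2-1$, and let $A^0$ be the traceless part of $A$. We write
$\Ad_UA=UAU^*$, and $A\otimes A$ for the operator $\langle A,\cdot\rangle A$
on $\g$. For an operator $\cA$ on $\g$, $\Tr_0\cA$ is the trace of its
compression to $\g_0$.

\subsection{Two properties of the baker propagator}

Let $P_N(a,b)=|(B_N)_{ba}|^2$. By \cite[Proposition 2.2]{S},
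$\max_{a,b}P_N^s(a,b)=\max(2^{-s},N^{-1})$. By \cite[Theorem 1.3]{S}, the
channel $A\mapsto\E[X_t^{\otimes2}A(X_t^*)^{\otimes2}]$ is within diamond
distance $\varepsilon$ of its Haar counterpart once
$t\ge C\log(N/\varepsilon)$. We can therefore fix an integer $m\le N^{1/4}$
such that
\begin{itemize}
\item[(M1)] $\sum_{s=0}^{m-1}\max_{a,b}P_N^s(a,b)\le3$;
\item[(M2)] the two-copy channel of $m$ steps is within diamond distance
$N^{-4}$ of the Haar channel.
\end{itemize}
A run of $m$ consecutive steps is called a \emph{window}. It contains $n=mN$
phases.

\begin{lemma}[Isotropy]\label{lem:iso}
Let $W$ be the product of a window. For $A\in\g_0$ and a positive semidefinite
operator $\cA$ on $\g$,
\[
 \frac{|A|^2}{2d}\Tr_0\cA\le\E\langle\Ad_WA,\cA\Ad_WA\rangle
 \le\frac{2|A|^2}{d}\Tr_0\cA .
\]
For unit vectors $x,y\in\mathbb C^N$, $\E|x^*Wy|^4\le3N^{-2}$.
\end{lemma}

\begin{proof}
It suffices to take $\cA=A'\otimes A'$ with $A'\in\g_0$. The Haar expectation
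of $\langle\Ad_WA,A'\rangle^2$ is $|A|^2|A'|^2/d$. By (M2), the error is at
most $N^{-4}\|A\|_1^2\|A'\|_\infty^2\le N^{-3}|A|^2|A'|^2$. In the second
claim the Haar value is $2/(N(N+1))$ and the error is at most $N^{-4}$.
\end{proof}

\subsection{The reduced frame}

For a run of $\ell$ steps put $X(\xi)=D_{\xi_\ell}B_N\cdots D_{\xi_1}B_N$.
Index its phases by $\alpha=(j,a)$, where $j$ is the step and $a$ the site.
Then
\[
 u_\alpha:=(\partial_\alpha X)X^{-1}
 =\Ad_{D_{\xi_\ell}B_N\cdots D_{\xi_{j+1}}B_N}(\ii E_{aa}),
\]
where $E_{aa}$ is a matrix unit. The $N$ vectors of step $j$ are orthonormal.
Let $\Pi_j$ be the orthogonal projection onto their span, and call
$\Sigma=\sum_j\Pi_j=\sum_\alpha u_\alpha\otimes u_\alpha$ the \emph{frame
operator} of the run.

Vectors from nearby steps are strongly correlated. We remove these correlations
with the successive projections that underlie the coupling in
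\cite[Section 3]{S}. For a window, set $R_j=(1-\Pi_m)\cdots(1-\Pi_{j+1})$,
$R_m=1$, and $v_{(j,a)}=R_ju_{(j,a)}$. If $Q$ deletes the diagonal of a matrix,
then
\begin{equation}\label{eq:v}
 v_{(j,a)}=Q\Ad_{D_{\xi_m}B_N}\cdots Q\Ad_{D_{\xi_{j+1}}B_N}(\ii E_{aa}).
\end{equation}

\begin{lemma}[Reduced frame]\label{lem:frame}
For a window the following hold.
\begin{itemize}
\item[(i)] $\sum_\alpha v_\alpha\otimes v_\alpha=1-R_0R_0^*\le1$.
\item[(ii)] $v_\alpha=\sum_\beta M_{\alpha\beta}u_\beta$ for a real matrix
$M(\xi)$ with $\|M\|\le2$. The vector fields
$\sD_\alpha=\sum_\beta M_{\alpha\beta}\partial_\beta$ on $\mathbb T^n$ are
divergence free, and $\sD_\alpha X=v_\alpha X$.
\item[(iii)] $\sum_\alpha|[v_\alpha,A]|^2\le8m|A|^2$ for every complex matrix $A$.
\item[(iv)] $\gamma:=\sum_\alpha\sD_\alpha v_\alpha$ satisfies $|\gamma|^2\le8mn$.
\item[(v)] $\E\sum_\alpha|v_\alpha^0|^2\ge n/4$.
\end{itemize}
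\end{lemma}

\begin{proof}
(i) Step $j$ contributes $R_j\Pi_jR_j^*=R_jR_j^*-R_{j-1}R_{j-1}^*$, and the sum
telescopes.

(ii) Let $L_{\alpha\beta}=\langle u_\alpha,u_\beta\rangle$ if $\beta$ belongs
to a later step than $\alpha$, and $L_{\alpha\beta}=0$ otherwise. The identity
$1=R_j+\sum_{j'>j}R_{j'}\Pi_{j'}$ gives $u=(1+L)v$, so we take $M=(1+L)^{-1}$.
The Gram matrix of the $u_\alpha$ is $1+L+L^{\mathsf T}\ge0$. Hence
$\langle y,(1+L)y\rangle\ge|y|^2/2$, and $\|M\|\le2$. The entry
$L_{\alpha\beta}$ depends only on the steps strictly between those of $\alpha$
and $\beta$. The same is true of $M_{\alpha\beta}$, because $M$ is the finite
sum $\sum_p(-L)^p$. Thus $\partial_\beta M_{\alpha\beta}=0$.

(iii) Since $\sum_a|[E_{aa},A]|^2=2|QA|^2$, we have
$\sum_\alpha|[u_\alpha,A]|^2\le2m|A|^2$. Now use $\|M\|\le2$.

(iv) Let $\beta=(j',a')$. By \eqref{eq:v}, $\partial_\beta v_\alpha=0$ unless
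$\alpha$ belongs to a step before $j'$. In that case
$\partial_\beta v_\alpha=\mathcal L_{j'}[\ii E_{a'a'},v_\alpha^{(j')}]$. Here
$v^{(j')}$ is the reduced frame of the window stopped at step $j'$, and
$\mathcal L_{j'}$ is the contraction formed by the later factors of
\eqref{eq:v}. Consequently
\[
 \gamma=\sum_{j'}\mathcal L_{j'}\sum_{a'}[\ii E_{a'a'},y_{(j',a')}],\qquad
 y_\beta=\sum_{\alpha\text{ before step }j'}M_{\alpha\beta}v_\alpha^{(j')}.
\]
Part (i) for the stopped window gives $|y_\beta|\le\|M\|\le2$. The map
$(y_a)\mapsto\sum_a[\ii E_{aa},y_a]$ has norm at most $\sqrt2$, by the identity
in (iii) and duality. Therefore $|\gamma|\le m\sqrt{8N}$.

(v) For distinct ordered pairs $(a,a')$ with $a\ne a'$, the characters
$e^{\ii(\xi_a-\xi_{a'})}$ are orthogonal. So if $A$ has zero diagonal,
\[
 \E|(\Ad_{B_ND_\xi}A)_{bb'}|^2=\sum_{a\ne a'}P_N(a,b)P_N(a',b')|A_{aa'}|^2,
\]
as in \cite[Lemma 3.1]{S}. Also
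$|(\Ad_{B_N}E_{aa})_{bb'}|^2=P_N(a,b)P_N(a,b')$. It follows from \eqref{eq:v}
that $\E|v_{(j,a)}|^2=e_{m-j}(a)$, where $e_r(a)$ is the probability that two
independent $P_N$-chains started at $a$ are apart at all times $1,\dots,r$.
Decompose at their last meeting up to time $r$, and sum over $a$. Since $P_N$
is bistochastic,
\[
 N=\sum_{s\le r}\sum_{a,b}P_N^s(a,b)^2e_{r-s}(b)
 \le\sum_{s\le r}\Big(\max_{a,b}P_N^s(a,b)\Big)\sum_be_{r-s}(b).
\]
Summing over $r<m$ and using (M1) gives $\E\sum_\alpha|v_\alpha|^2\ge n/3$.
By (i), the scalar parts contribute at most one.
\end{proof}

The proofs of (i) and of $\|M\|\le2$ apply to any sequence of orthogonal
projections $\Pi_1,\dots,\Pi_\ell$. They show that
\begin{equation}\label{eq:kacz}
 1-RR^*\le4\sum_j\Pi_j,\qquad R=(1-\Pi_\ell)\cdots(1-\Pi_1).
\end{equation}

\section{Full-law Wasserstein upper bound}\label{sec:upper}

We first define an entropy functional that controls $W_2$. We then show that
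four windows contract it by a factor $1-cm\log N/N$.

\subsection{Entropy along the heat flow}

For $A\in\g$ let $\nabla_Af(z)=\frac{d}{dh}f(e^{hA}z)|_{h=0}$. These vector
fields preserve Haar measure, and $[\nabla_A,\nabla_{A'}]=-\nabla_{[A,A']}$.
They define the gradient $\nabla f\in\g$, the divergence of a $\g$-valued
function, and the Laplacian $\Delta$. The semigroup
$T_\tau=e^{\tau\Delta/(2N)}$ is symmetric and commutes with translations, hence
with every $\nabla_A$ and with $K_N$. We have $T_\tau f(z)=\E f(\Gamma_\tau z)$,
where
\[
 d\Gamma_\tau=N^{-1/2}(\circ\,d\mathsf b_\tau)\Gamma_\tau,\qquad\Gamma_0=1,
\]
and $\mathsf b$ is standard Brownian motion in $\g$. Since
$\E\Gamma_\tau=e^{-\tau/2}$,
\begin{equation}\label{eq:BM}
 \E|\Gamma_\tau-1|^2\le N\tau.
\end{equation}
Integrals over $\U(N)$ are taken against $H_N$. The next lemma is a consequence
of Bismut's gradient formula \cite{B}.

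\begin{lemma}[Smoothing]\label{lem:smooth}
For smooth $q>0$, real $\phi$, and $\g$-valued $h$,
\[
 \int\frac{(T_\tau\phi)^2}{T_\tau q}\le\int\frac{\phi^2}{q},\qquad
 \int\frac{(\dv T_\tau h)^2}{T_\tau q}\le\frac N\tau\int\frac{|h|^2}{q}.
\]
\end{lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz. For the second, the martingale
$T_{\tau-r}\phi(\Gamma_rz)$ has differential
$N^{-1/2}\langle\nabla T_{\tau-r}\phi(\Gamma_rz),d\mathsf b_r\rangle$. Its
covariance with $\langle A,\mathsf b_\tau\rangle$ is
$\tau N^{-1/2}\nabla_AT_\tau\phi(z)$. Thus
$\dv T_\tau h(z)=\E\langle h(\Gamma_\tau z),S\rangle$, where
$S=\sqrt N\,\mathsf b_\tau/\tau$ has covariance $N/\tau$. By Cauchy--Schwarz,
\[
 \frac{(\dv T_\tau h(z))^2}{T_\tau q(z)}
 \le\E\frac{\langle h(\Gamma_\tau z),S\rangle^2}{q(\Gamma_\tau z)}.
\]
Integration in $z$ removes $\Gamma_\tau$. Averaging over $S$ finishes the proof.
\end{proof}

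For a probability measure $\mu$, let $f_\tau$ be the density of $T_\tau\mu$, and
put
\[
 \Ent_\mu(\tau)=\int f_\tau\log f_\tau,\qquad
 I_\mu(\tau)=\int\frac{|\nabla f_\tau|^2}{f_\tau}.
\]
Both are nonincreasing, and $\Ent_\mu'=-I_\mu/(2N)$. Define
\[
 \Phi(\mu)=\int_0^1\Ent_\mu(\tau)\,d\tau,\qquad
 \Psi(\mu)=\int_0^1\tau I_\mu(\tau)\,d\tau.
\]
By convexity, $\Phi(\mu K_N)\le\Phi(\mu)$.

We use the logarithmic Sobolev inequality on $\U(N)$ of Meckes and Meckes
\cite{MM}, in the form $\Ent_\mu\le CI_\mu/N$. By the Otto--Villani theorem
\cite{OV}, it implies $W_2(T_\tau\mu,H_N)^2\le CN^{-2}\Ent_\mu(\tau)$. By
Herbst's argument, it also implies that a $1$-Lipschitz function $F$ of a Haar
unitary satisfies
\begin{equation}\label{eq:conc}
 \Pp\{F\le\E F-x\}\le e^{-cNx^2}.
\end{equation}

\begin{lemma}\label{lem:Phi}
For every $\mu$,
\[
 \Phi(\mu)\le CN^2,\qquad\Psi(\mu)\ge cN\Phi(\mu),\qquad
 W_2(\mu,H_N)\le C\big(\Phi(\mu)/N^2\big)^{1/4}.
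\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:smooth} for time $\tau/2$, with $q=f_{\tau/2}$ and $h=qA$,
and sum over an orthonormal basis of $A$'s. This gives
$I_\mu(\tau)\le2N^3/\tau$. Hence
$\Ent_\mu(\tau)\le CN^2+N^2\log(1/\tau)$ for $\tau\le1$, which proves the first
claim.

Integration by parts gives $\Psi=2N(\Phi-\Ent_\mu(1))$. The logarithmic Sobolev
inequality gives $\Ent_\mu(\tau)\ge e^{c(1-\tau)}\Ent_\mu(1)$ for $\tau\le1$, so
$\Ent_\mu(1)\le(1-c)\Phi$. This proves the second claim.

Finally $\Ent_\mu(\tau)\le\Phi/\tau$ for $\tau\le1$. Together with
\eqref{eq:BM}, this yields $W_2(\mu,H_N)^2\le2\tau+C\Phi/(N^2\tau)$. Take
$\tau=\sqrt\Phi/N$ if this is at most one. Otherwise use $W_2\le2$.
\end{proof}

\begin{proposition}[Entropy contraction]\label{prop:main}
If $\mu$ is invariant under multiplication by unit scalars, then
\[
 \Phi(\mu K_N^{4m})\le\Big(1-c\,\frac{m\log N}{N}\Big)\Phi(\mu).
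\]
\end{proposition}

The next four subsections prove this. We fix $\mu$, drop it from the notation,
and put
\[
 \cG=\Phi(\mu)-\Phi(\mu K_N^{4m}),\qquad\kappa=m^2/N.
\]

\subsection{Partially revealed phases}

Let the four windows have products $W$, $X(\zeta)$, $V$, $X(\xi)$, in order of
time. Put $\omega=(W,\zeta,V,\xi)$ and $U(\xi)=X(\xi)VX(\zeta)W$. Let $g$ be an
independent standard Gaussian vector in $\mathbb R^n$, and set
$\xi'=\xi+\sqrt s\,g$. For $\sigma>0$, take $y$ with density $f_\sigma$,
independently of everything else, and let $z=U(\xi')y$. Given $\omega$, the
density of $z$ is
\[
 p_{s,\sigma}(\omega,z)=\E_gf_\sigma\big(U(\xi')^{-1}z\big).
\]
In the rest of this section, an integral without limits is over both $\omega$
and $z$. Define the partial gain
\[
 G_s(\sigma)=\Ent(\sigma)-\int p_{s,\sigma}\log p_{s,\sigma}.
\]
Then $G_0=0$. Since $p_{s,\sigma}$ solves the heat equation in $(s,\xi)$,
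\begin{equation}\label{eq:debruijn}
 \partial_sG_s(\sigma)=\frac12\int\frac{|\nabla_\xi p_{s,\sigma}|^2}{p_{s,\sigma}}\ge0.
\end{equation}
The phases $\xi'$ are uniform, so the average of $p_{s,\sigma}$ over $\omega$ is
the density of $T_\sigma(\mu K_N^{4m})$. Convexity gives
\begin{equation}\label{eq:gain}
 \int_0^1G_s(\sigma)\,d\sigma\le\cG.
\end{equation}

We also need the scores
\[
 \Lambda=\Ad_{U(\xi')}\nabla\log f_\sigma(y),\qquad
 \bar\Lambda=\nabla\log p_{s,\sigma}(\omega,z)=\E[\Lambda\mid\omega,z].
\]
They lie in $\g_0$, by the invariance of $\mu$. Because $p_{s,\sigma}$ also
solves the heat equation in $(\sigma,z)$,
\[
 J_s(\sigma):=\E|\Lambda-\bar\Lambda|^2=I(\sigma)-\E|\bar\Lambda|^2
 =-2N\partial_\sigma G_s(\sigma).
\]
As $0\le G_s\le\Ent$, integration by parts and \eqref{eq:gain} give
\begin{equation}\label{eq:J}
 \int_0^1\sigma J_s(\sigma)\,d\sigma\le2N\cG.
\end{equation}
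The first window makes $\Lambda$ isotropic. If $\cA\ge0$ is an operator on $\g$
depending only on $(\zeta,V,\xi,g)$, then averaging over $W$ with
Lemma~\ref{lem:iso} gives
\begin{equation}\label{eq:iso}
 \frac{I(\sigma)}{2d}\E\Tr_0\cA\le\E\langle\Lambda,\cA\Lambda\rangle
 \le\frac{2I(\sigma)}{d}\E\Tr_0\cA.
\end{equation}
If $\cA$ does not depend on $g$, then
\begin{equation}\label{eq:pyth}
 \E\langle\Lambda,\cA\Lambda\rangle
 =\E\langle\bar\Lambda,\cA\bar\Lambda\rangle
 +\E\langle\Lambda-\bar\Lambda,\cA(\Lambda-\bar\Lambda)\rangle.
\end{equation}

\subsection{The commutator inequality}

Fix $0<\tau\le1/2$ and $N^{-1}\le s\le N^{-1/2}$. Write $q=p_{s,\tau}$ and
$p=p_{s,2\tau}=T_\tau q$. The index $\alpha$ refers to the second window and
$\beta$ to the fourth. Put $v_\beta=v_\beta(\xi)$ and
\[
 w_\alpha(\xi)=\Ad_{X(\xi)V}v_\alpha(\zeta),\qquad
 c_{\alpha\beta}=[v_\beta,w_\alpha].
\]
Both $(v_\beta)$ and $(w_\alpha)$ satisfy the bounds in
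Lemma~\ref{lem:frame}(i) and (iii). On the space of $(\zeta,\xi,z)$, consider
the divergence-free vector fields
\[
 \sX_\alpha=\sD_\alpha^\zeta+\nabla_{w_\alpha},\qquad\sY_\beta=\sD_\beta^\xi.
\]
They commute with $T_\tau$. Since $\sD_\beta^\xi w_\alpha=[v_\beta,w_\alpha]$,
\[
 \sZ_{\alpha\beta}:=[\sY_\beta,\sX_\alpha]=\nabla_{c_{\alpha\beta}}.
\]
The corresponding Fisher informations are
\[
 \cX=\sum_\alpha\int\frac{(\sX_\alpha q)^2}{q},\qquad
 \cY=\sum_\beta\int\frac{(\sY_\beta q)^2}{q},\qquad
 \cZ=\sum_{\alpha,\beta}\int\frac{(\sZ_{\alpha\beta}p)^2}{p}.
\]
By Lemma~\ref{lem:smooth}, replacing $q$ by $p$ can only decrease $\cX$ and $\cY$.

\begin{lemma}\label{lem:XY}
We have $\cY\le8\,\partial_sG_s(\tau)$ and $\cX\le Cs\kappa I(\tau)$.
\end{lemma}

\begin{proof}
The first bound follows from $\|M\|\le2$ and \eqref{eq:debruijn}.

For the second, note that $\sD_\alpha^\zeta U(\xi')=w_\alpha(\xi')U(\xi')$.
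Hence $\sD_\alpha^\zeta+\nabla_{w_\alpha(\xi')}$ annihilates
$f_\tau(U(\xi')^{-1}z)$. With $\sigma=\tau$, it follows that
\[
 \sX_\alpha\log q=\E\big[\langle w_\alpha(\xi)-w_\alpha(\xi'),\Lambda\rangle
 \bigm|\omega,z\big].
\]
Jensen's inequality and \eqref{eq:iso} give
$\cX\le2d^{-1}I(\tau)\,\E\sum_\alpha|w_\alpha(\xi)-w_\alpha(\xi')|^2$. The
summand equals $|[X(\xi)^{-1}X(\xi')-1,\Ad_Vv_\alpha(\zeta)]|^2$. By
Lemma~\ref{lem:frame}(iii), the sum is at most $8m|X(\xi')-X(\xi)|^2$. Finally
$\E_gX(\xi')=e^{-sm/2}X(\xi)$, so $\E|X(\xi')-X(\xi)|^2\le sn$. Since
$mn/N^2=\kappa$, the claim follows.
\end{proof}

\begin{lemma}[Commutator inequality]\label{lem:comm}
\[
 \cZ\le C\Big(\frac n\tau\,\cX\cY\Big)^{1/2}
 +C\big(m\kappa I(\tau)\big)^{1/2}\big(\cX^{1/2}+\cY^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Put $\varphi=\log p$. Integration by parts gives, with indices suppressed,
\[
 \int(\sZ\varphi)(\sZ p)=\int(\sZ\varphi)(\sY\sX p-\sX\sY p)
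 =\int(\sX\sZ\varphi)(\sY p)-\int(\sY\sZ\varphi)(\sX p).
\]
Move $\sZ$ to the left in $\sX\sZ\varphi$ and $\sY\sZ\varphi$. We have
$\sZ\sX\varphi=\sZ\sX p/p-(\sZ\varphi)(\sX\varphi)$, and likewise for $\sY$, so
the two cubic terms cancel. After summation,
\begin{align}
 \cZ={}&\sum_\beta\int\sY_\beta\varphi\sum_\alpha\sZ_{\alpha\beta}\sX_\alpha p
 -\sum_\alpha\int\sX_\alpha\varphi\sum_\beta\sZ_{\alpha\beta}\sY_\beta p\notag\\
 &+\sum_\beta\int\langle r'_\beta,\nabla\varphi\rangle\,\sY_\beta p
 -\sum_\alpha\int\langle r_\alpha,\nabla\varphi\rangle\,\sX_\alpha p,
 \label{eq:identity}
\end{align}
where $\nabla_{r_\alpha}=\sum_\beta[\sY_\beta,\sZ_{\alpha\beta}]$ and
$\nabla_{r'_\beta}=\sum_\alpha[\sX_\alpha,\sZ_{\alpha\beta}]$. Explicitly,
\begin{align*}
 r_\alpha&=[\gamma(\xi),w_\alpha]+\sum_\beta[v_\beta,[v_\beta,w_\alpha]],\\
 r'_\beta&=[v_\beta,\Ad_{X(\xi)V}\gamma(\zeta)]
 +\sum_\alpha[w_\alpha,[w_\alpha,v_\beta]].
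\end{align*}

Consider the first term of \eqref{eq:identity}. We have
\[
 \sum_\alpha\sZ_{\alpha\beta}\sX_\alpha p=\dv T_\tau h_\beta,\qquad
 h_\beta=\Big[v_\beta,\sum_\alpha(\sX_\alpha q)w_\alpha\Big].
\]
Lemma~\ref{lem:frame}(iii) and (i) give
$\sum_\beta|h_\beta|^2\le8m\sum_\alpha(\sX_\alpha q)^2$. By Cauchy--Schwarz and
Lemma~\ref{lem:smooth}, the term is at most $(8n\cX\cY/\tau)^{1/2}$ in absolute
value. The second term is bounded in the same way, with the two families
interchanged.

By Lemma~\ref{lem:frame}(iii), the operators $\sum_\beta\ad_{v_\beta}^2$ and
$\sum_\alpha\ad_{w_\alpha}^2$ have norm at most $8m$. Parts (iii) and (iv),
with $|v_\beta|,|w_\alpha|\le1$, therefore give
\[
 \sum_\alpha|r_\alpha|^2\le256m^2n,\qquad\sum_\beta|r'_\beta|^2\le256m^2n.
\]
These vectors depend only on $(\zeta,V,\xi)$. By \eqref{eq:iso} and
\eqref{eq:pyth} with $\sigma=2\tau$,
\[
 \sum_\alpha\int p\,\langle r_\alpha,\nabla\varphi\rangle^2
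 \le\frac{Cm^2n}{d}I(2\tau)\le Cm\kappa I(\tau),
\]
and the same holds for the $r'_\beta$. Cauchy--Schwarz now bounds the last two
terms of \eqref{eq:identity}.
\end{proof}

\subsection{The commutators detect the full gradient}

The third window puts the two frames in general position. We use it to bound
$\cZ$ from below.

\begin{lemma}\label{lem:Z}
$\cZ\ge c\kappa I(2\tau)-C\kappa\sqrt N\,J_s(2\tau)$.
\end{lemma}

\begin{proof}
Take $\sigma=2\tau$, and put $e=\Lambda-\bar\Lambda$ and
$\cC=\sum_{\alpha,\beta}c_{\alpha\beta}\otimes c_{\alpha\beta}$. By
\eqref{eq:pyth},
\[
 \cZ=\E\langle\Lambda,\cC\Lambda\rangle-\E\langle e,\cC e\rangle.
\]
For $v\in\g$ we have $\Tr_0(\ad_v^*\ad_v)=2N|v^0|^2$. Averaging over $V$ with
Lemma~\ref{lem:iso}, and then using Lemma~\ref{lem:frame}(v) in the two
independent windows, gives $\E\Tr_0\cC\ge(N/d)(n/4)^2$. By \eqref{eq:iso},
\begin{equation}\label{eq:mainterm}
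 \E\langle\Lambda,\cC\Lambda\rangle\ge\kappa I(2\tau)/32.
\end{equation}

To bound the other term, return to the unreduced vectors. Write
$u_\beta(\xi)=\ii x_\beta x_\beta^*$ and
$\Ad_{X(\xi)V}u_\alpha(\zeta)=\ii y_\alpha y_\alpha^*$. The $x_\beta$ of one
step form an orthonormal basis of $\mathbb C^N$, as do the $y_\alpha$ of one
step. Put $\tilde c_{\alpha\beta}=[\ii x_\beta x_\beta^*,\ii y_\alpha y_\alpha^*]$.
Since $\|M\|\le2$ in both windows,
$\cC\le16\sum\tilde c_{\alpha\beta}\otimes\tilde c_{\alpha\beta}$. Split the
last sum as $\cC_1+\cC_2$, where $\cC_1$ contains the pairs with
$|x_\beta^*y_\alpha|^2\le N^{-1/2}$. For $A\in\g$,
\[
 |\langle A,\tilde c_{\alpha\beta}\rangle|
 \le2|x_\beta^*y_\alpha|\,|x_\beta^*Ay_\alpha|,\qquad
 |\tilde c_{\alpha\beta}|\le2|x_\beta^*y_\alpha|.
\]
Summing the first bound over the $m^2$ pairs of steps gives
$\|\cC_1\|\le4m^2N^{-1/2}=4\kappa\sqrt N$. The second bound and
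Lemma~\ref{lem:iso}, applied to $V$, give
\[
 \E\Tr\cC_2\le4\sqrt N\sum_{\alpha,\beta}\E|x_\beta^*y_\alpha|^4
 \le12m^2\sqrt N.
\]
By \eqref{eq:pyth} and \eqref{eq:iso},
$\E\langle e,\cC_2e\rangle\le\E\langle\Lambda,\cC_2\Lambda\rangle
\le C\kappa N^{-1/2}I(2\tau)$. Therefore
\[
 \E\langle e,\cC e\rangle\le64\kappa\sqrt N\,J_s(2\tau)+C\kappa N^{-1/2}I(2\tau).
\]
The last term is absorbed by \eqref{eq:mainterm}.
\end{proof}

\subsection{Integration over scales}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Combine Lemmas~\ref{lem:XY}--\ref{lem:Z} and divide by $\kappa$. We have
$n/\kappa=N^2/m$. Also $m\le ns/\tau$, because $s\ge1/N$, so the term
$(m\kappa I\cY)^{1/2}$ is dominated by the bound for $(n\cX\cY/\tau)^{1/2}$.
This gives
\[
 I(2\tau)\le C\sqrt N\,J_s(2\tau)+C\sqrt{sm}\,I(\tau)
 +C\Big(\frac{N^2s}{m\tau}\,I(\tau)\,\partial_sG_s(\tau)\Big)^{1/2}.
\]
Multiply by $\tau$ and integrate over $(0,1/2)$. By \eqref{eq:J} and
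Cauchy--Schwarz,
\[
 \Psi\le C_1N^{3/2}\cG+C_1\sqrt{sm}\,\Psi
 +C_1\Big(\frac{N^2s}{m}\,\Psi\int_0^1\partial_sG_s(\tau)\,d\tau\Big)^{1/2}
\]
for an absolute constant $C_1$. Since $\sqrt{sm}\le N^{-1/8}$, the middle term
is at most $\Psi/4$.

If $C_1N^{3/2}\cG\ge\Psi/4$, then Lemma~\ref{lem:Phi} gives
$\cG\ge cN^{-1/2}\Phi$. This is more than we need, since $m\le N^{1/4}$.
Otherwise,
\[
 \int_0^1\partial_sG_s(\tau)\,d\tau\ge c\,\frac{m\Psi}{N^2s}
 \qquad\text{for all }s\in[N^{-1},N^{-1/2}].
\]
Integrate in $s$, and use \eqref{eq:gain} and Lemma~\ref{lem:Phi}:
\[
 \cG\ge c\,\frac{m\log N}{N^2}\,\Psi\ge c\,\frac{m\log N}{N}\,\Phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
For $t\ge1$ the law $\nu_t$ is invariant under unit scalars. Iterate
Proposition~\ref{prop:main} from time one, using $\Phi\le CN^2$ and
$m\log N\le N$. We obtain
\begin{equation}\label{eq:Phidecay}
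 \Phi(\nu_t)\le CN^{2-ct/N}\qquad(t\ge0).
\end{equation}
The last bound of Lemma~\ref{lem:Phi} completes the proof.
\end{proof}

\section{Total variation}\label{sec:TV}

By \eqref{eq:Phidecay}, after $O(N)$ steps the law is close to Haar measure once
it is smoothed at any fixed polynomial scale. It remains to show that such
smoothing hardly changes it. As in \cite{PS,J}, this follows from a polynomial
lower bound on the frame operator. Our outline for that bound, using finitely
many independent stretches followed by integration by parts with a cutoff,
follows Jiang's treatment of Kac's walk \cite{J}.

\begin{proposition}[Nondegeneracy]\label{prop:nondeg}
There is $t_0\le CN$ such that the frame operator of $t_0$ steps satisfies
$\Sigma\ge N^{-1}$ with probability at least $1-CN^{-3/4}$.
\end{proposition}

\subsection{Spanning the tangent space}

One stretch of length $O(N)$ spans most directions. A bounded number of Haar
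conjugates of such stretches then spans all of them.

\begin{lemma}\label{lem:most}
There is a run of at most $CN$ steps whose frame operator satisfies
$\Sigma\ge\frac14(1-\cR)$, where $0\le\cR\le1$ is a function of the phases and
$\Pp\{\Tr\cR>N^2/8\}\le Cm/N$.
\end{lemma}

\begin{proof}
Take $\ell=1+\lceil128N/m\rceil$ pairs of windows. In the $j$th pair, let the
products be $W_j$ and then $X^{(j)}$, and let $R^{(j)}$ be the operator $R_0$ of
the second window. Put $\cA_0=1$ and
$\cA_j=R^{(j)}\Ad_{X^{(j)}W_j}\cA_{j-1}$. Apply \eqref{eq:kacz} to the steps of
the second windows. It gives $\Sigma\ge\frac14(1-\cR)$ with
$\cR=\cA_\ell\cA_\ell^*$.

Let $a_j=\Tr\cA_j\cA_j^*$. Then $a_0=N^2$, and
\[
 a_{j-1}-a_j=\Tr\big[(1-R^{(j)*}R^{(j)})
 \Ad_{X^{(j)}W_j}\cA_{j-1}\cA_{j-1}^*\Ad_{X^{(j)}W_j}^*\big]\in[0,n]
\]
by Lemma~\ref{lem:frame}(i). Both $R^{(j)}$ and its adjoint annihilate scalars.
Hence $\Tr_0(1-R^{(j)*}R^{(j)})=\sum_\alpha|v_\alpha^0|^2$, and for $j\ge2$ the
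range of $\cA_{j-1}$ lies in $\g_0$. For such $j$, Lemmas~\ref{lem:iso} and
\ref{lem:frame}(v) show that the conditional mean of $a_{j-1}-a_j$, given the
earlier pairs, is at least $na_{j-1}/(8d)$.

On the event $a_\ell>N^2/8$, these conditional means sum to at least
$(\ell-1)n/64\ge2N^2$, whereas the decrements sum to at most $N^2$. The
difference of the two sums is a martingale with variance at most $\ell n^2$. By
Chebyshev's inequality, the event has probability at most
$\ell n^2/N^4\le Cm/N$.
\end{proof}

\begin{lemma}\label{lem:haar}
There is an absolute integer $\ell_0$ with the following property. Let
$\cR_1,\dots,\cR_{\ell_0}$ be fixed operators on $\g$ with $0\le\cR_i\le1$ and
$\Tr\cR_i\le N^2/8$. Let $U_1,\dots,U_{\ell_0}$ be independent Haar unitaries.
With probability at least $1-e^{-N}$,
\[
 \sum_i\Ad_{U_i}^*(1-\cR_i)\Ad_{U_i}\ge cN^{-1/2}\quad\text{as a form on }\g_0.
\]
\end{lemma}

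\begin{proof}
Put $F_i(A)=|(1-\cR_i)^{1/2}\Ad_{U_i}A|$, a $1$-Lipschitz function of $A$. Let
$\lambda_1\ge\dots\ge\lambda_N$ be the singular values of $A$, and define
\[
 \cK_r=\{A\in\g_0:\lambda_r=1,\ \lambda_j\le(r/j)^{3/4}\text{ for all }j\}.
\]
Choosing $r$ to maximize $r^{3/4}\lambda_r$ shows that every nonzero
$A\in\g_0$ is a multiple of an element of some $\cK_r$. On $\cK_r$ we have
$|A|^2\le3r^{3/2}\le3r\sqrt N$. It is therefore enough to show that
$\max_iF_i\ge\sqrt r/8$ on every $\cK_r$.

\smallskip\noindent\emph{A net.}
Split $A\in\cK_r$ after its $br$ largest singular values, where $b$ is a large
absolute integer. The tail has squared norm at most $2r/\sqrt b\le r/1024$. The
head has trace norm at most $4b^{1/4}r$. A standard Gaussian element of $\g$ has
expected operator norm at most $C\sqrt N$. By Sudakov's inequality
\cite[Section 7.4]{Ver}, the trace-norm ball of radius $\varrho$ is thus covered
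by $\exp(CN\varrho^2/\eta^2)$ Hilbert--Schmidt balls of radius $\eta$. Taking
$\eta=\sqrt r/32$ and recentering, we obtain a $(\sqrt r/8)$-net of $\cK_r$,
contained in $\cK_r$, with at most $e^{CNr}$ points.

\smallskip\noindent\emph{One point of the net.}
Fix $A\in\cK_r$ and an absolute $\theta>0$ with
$\theta+32\sqrt\theta\le1/2$. Put $h=\lfloor\theta r\rfloor$. Let $A_2$ be the
restriction of $A$ to the orthogonal complement of its $h$ leading
eigenvectors. Then $\|A_2\|_\infty\le\theta^{-3/4}$. Since $\Tr A=0$, we also
have $|\Tr A_2|\le4\theta^{1/4}r$. The traceless part of $A_2$ within this
complement therefore has squared norm at least
\[
 r-h-\frac{16\sqrt\theta\,r^2}{N-h}\ge\frac r2.
\]
Condition on the images under $U_i$ of the $h$ leading eigenvectors. Then
$\Ad_{U_i}A$ is a fixed matrix plus a Haar conjugate of this traceless part,
acting on a subspace of dimension $N-h$. The conjugate is centered and isotropic
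in a space of dimension $(N-h)^2-1\ge N^2/4$. Since $\Tr\cR_i\le N^2/8$, the
conditional mean of $F_i(A)^2$ is at least $r/4$.

Moreover, $F_i(A)$ is a $2\theta^{-3/4}$-Lipschitz function of the conjugating
unitary. By \eqref{eq:conc} on $\U(N-h)$, its conditional variance is $O(1/N)$,
so its conditional mean is at least $\sqrt r/3$. Another use of \eqref{eq:conc}
gives $\Pp\{F_i(A)\le\sqrt r/4\}\le e^{-cNr}$.

\smallskip
By independence and a union bound, $\max_iF_i>\sqrt r/4$ on all the nets except
with probability $\sum_re^{(C-c\ell_0)Nr}$. This is at most $e^{-N}$ when
$\ell_0$ is large. The Lipschitz property finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
Use $\ell_0$ rounds of two runs each. The first run of round $i$ has $O(N)$
steps, enough by \eqref{eq:upper} for its product $\tilde U_i$ to be within
$N^{-4}$ of Haar measure in $W_2$. The second run is that of
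Lemma~\ref{lem:most}, with product $V_i$ and operator $\cR_i$.

Couple the $\tilde U_i$ to independent Haar unitaries $U_i$, independently of
all the second runs. By Markov's inequality we can arrange that
$|\tilde U_i-U_i|\le N^{-2}$ for all $i$, outside an event of probability
$CN^{-3/2}$. Put $\tilde Y_i=V_i\tilde U_i\cdots V_1\tilde U_1$, and define $Y_i$
in the same way from the $U_i$. Then
\[
 \Ad_{\tilde Y_{\ell_0}}^*\Sigma\Ad_{\tilde Y_{\ell_0}}
 \ge\frac14\sum_i\Ad_{\tilde Y_i}^*(1-\cR_i)\Ad_{\tilde Y_i}.
\]
On the coupling event, replacing $\tilde Y_i$ by $Y_i$ changes the right side by
at most $CN^{-2}$ in norm. Given the second runs, the $Y_i$ are independent Haar
unitaries. Lemmas~\ref{lem:most} and \ref{lem:haar} now give
$\Sigma\ge cN^{-1/2}$ on $\g_0$, with failure probability at most $CN^{-3/4}$.
Every $\Pi_j$ fixes the scalars, so they form an eigenspace of $\Sigma$ with
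eigenvalue $t_0$.
\end{proof}

\subsection{Removing the smoothing}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to one on $(-\infty,1]$ and zero on
$[2,\infty)$. For the first $t_0$ steps put $\chi=\psi(N^{-3}\Tr\Sigma^{-1})$,
with $\chi=0$ when $\Sigma$ is singular. This is a smooth function of the
phases, and $\E(1-\chi)\le CN^{-3/4}$ by Proposition~\ref{prop:nondeg}.

For $A\in\g$ let $b_\alpha=\chi\langle u_\alpha,\Sigma^{-1}A\rangle$, so that
$\sum_\alpha b_\alpha u_\alpha=\chi A$. There are at most $CN^2$ phases, with
$|u_\alpha|=1$ and $|\partial_\beta u_\alpha|\le2$. On the support of $\chi$ we
have $\|\Sigma^{-1}\|\le2N^3$. Hence
$|\sum_\alpha\partial_\alpha b_\alpha|\le N^{C_2}|A|$ for an absolute constant
$C_2$. Integration by parts on the phase torus gives, for smooth $\phi$ with
$|\phi|\le1$,
\[
 \big|\E[\chi\,\nabla_A\phi(X_{t_0})]\big|
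 =\Big|\E\Big[\phi(X_{t_0})\sum_\alpha\partial_\alpha b_\alpha\Big]\Big|
 \le N^{C_2}|A|.
\]
Every unitary $\Gamma$ equals $e^A$ for some $A$ with
$|A|\le\frac\pi2|\Gamma-1|$. Apply the last bound to $\phi(e^{hA}\,\cdot)$ and
integrate over $0\le h\le1$. Then average over $\Gamma=\Gamma_\tau$, using
\eqref{eq:BM}. With $\tau=N^{-2C_2-3}$ this gives
\[
 \|\nu_{t_0}-T_\tau\nu_{t_0}\|_{\TV}\le\E(1-\chi)+CN^{C_2}\sqrt{N\tau}
 \le CN^{-3/4}.
\]
The same bound holds at all later times, because $K_N$ commutes with $T_\tau$
and contracts total variation.

Pinsker's inequality and \eqref{eq:Phidecay} give
$\|T_\tau\nu_t-H_N\|_{\TV}^2\le\Phi(\nu_t)/\tau\le N^{-2}$ for $t\ge CN$. Thus
$2\|\nu_t-H_N\|_{\TV}\le N^{-1/2}$ at $t=CN$, for a suitable integer $C$. The
quantity $2\|\nu_t-H_N\|_{\TV}$ is submultiplicative in $t$, which proves the
theorem.
\end{proof}

\begin{remark}[General mixers]
The proofs of \eqref{eq:upper} and Theorem~\ref{thm:TV} use $B_N$ only through
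(M1) and (M2). Both bounds therefore hold for any unitary mixer that has these
properties for some $m\le N^{1/4}$. The number $3$ in (M1) may be replaced by
any constant, on which $c$, $C$ and the threshold for $N$ then depend.
\end{remark}

\section{Full-law lower bound}\label{sec:lower}

We prove \eqref{eq:lower} by keeping track of the radius in the argument of
\cite[Section 4 and Appendix A]{S}.

Let $r\le1/2$. If $\rho_N(1,U)\le r$, then at least $N/2$ diagonal entries
satisfy $\operatorname{Re}U_{aa}\ge1-r^2$, and hence $|U_{aa}|^2\ge1-2r^2$. Fix
$N/2$ indices and expose those columns of a Haar unitary in turn. The $j$th is
uniform on the unit sphere of a complex subspace of dimension $N-j+1$. It meets
the condition with conditional probability at most $(2r^2)^{N-j}$. Since
$\sum_{j\le N/2}(N-j)\ge N^2/4$, every $\rho_N$-ball of radius $r$ has Haar
measure at most $2^N(2r)^{N^2/2}$.

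Now let $t\le N/4$ and $r=2^{-7}N^{-4t/N}$. Changing every phase by at most
$r/t$ moves $X_t$ by at most $r$. So the support of $\nu_t$ is covered by
$(N/r)^{Nt}$ balls of radius $r$; for $t=0$ it is a single point. Its
$r$-neighborhood has Haar measure at most
\[
 (N/r)^{Nt}\,2^N(4r)^{N^2/2}\le2^NN^{Nt}(16r)^{N^2/4}=2^N8^{-N^2/4}\le\tfrac12.
\]
Under any coupling of $\nu_t$ and $H_N$, the two points are therefore at
distance at least $r$ with probability at least $1/2$. This gives
$W_1(\nu_t,H_N)\ge r/2$ and completes the proof of Theorem~\ref{thm:W}.

\section{Discussion and open questions}\label{sec:discussion}

The full law mixes on two different scales. At fixed normalized accuracy the
governing quantity is entropy: each phase supplies order $\log N$ units, and
order $N^2$ units are needed. In total variation the governing quantity is
dimension, and each phase counts only once. Corollary~\ref{cor} interpolates
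between the two regimes as the accuracy decreases from a constant to an inverse
power of $N$.

Our estimates do not identify the constants in either regime. A parameter count
suggests that total variation has a cutoff at $(1+o(1))N$. We prove only that
the transition takes place in $[N,CN]$. Similarly, one may expect
$t_W(\varepsilon)\log N/N$ to converge to a limit determined by the
rate--distortion function of Haar measure. Our method loses a constant factor in
the commutator inequality at each scale, so it does not reach this question.

The argument also relies on continuous, independent phases, through de Bruijn's
identity and the integrations by parts. It does not cover the discrete,
spatially correlated perturbations of \cite{SC}.

\end{document}
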